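\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rems}{Remarks}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Tab}{{\rm Tab}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\row}{{\rm row}}
\newcommand{\mon}{{\rm mon}}
\newcommand{\cat}{{\rm cat}}
\newcommand{\one}{\underline{1}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\sF}{\mathsf{F}}

\begin{document}

\title[Tableau bases for highest weight vectors]{Tableau bases for the highest weight vectors of the adjoint action of $\GL_n$}
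\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=\GL_n$ act by conjugation on $\g=\gl_n$, over an algebraically closed field $k$ of any characteristic, and let $U$ be the upper unitriangular group. For every weight $\lambda$ we construct an explicit basis of the $k[\g]^G$-module $k[\g]^U_\lambda$ of highest weight vectors. Its elements are signed sums of products of determinants and are labelled by semistandard tableaux. For the closure $C$ of any conjugacy class we show that the elements labelled by catabolisable tableaux restrict to a basis of $k[C]^U_\lambda$. We deduce a finite generating set of the algebra $k[\g]^U$, explicit bases of the rings $k[C]$, and a basis of higher Specht polynomials for every Garsia--Procesi module.
\end{abstract}

\maketitle

\section*{Introduction}
The group $G=\GL_n$ acts by conjugation on the algebra $k[\g]$ of polynomial functions on the $n\times n$ matrices. By theorems of Kostant \cite{Kos} and Donkin \cite{Don}, the highest weight vectors of a given weight $\lambda$ form a free module $k[\g]^U_\lambda$ over the invariants. We are concerned with the problem of writing down a basis.

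Tange \cite{T1} did this for $2n-3$ weights and for the multiples of five of them. In \cite{T2} he treated all $\lambda$ with $\lambda_2\le0$ or $\lambda_{n-1}\ge0$, and for these weights he also gave bases on nilpotent orbit closures. He observed there that the general construction proposed in \cite[Sect.~4]{T1} does not always give generators. For arbitrary weights, finite spanning sets were obtained in characteristic zero in \cite{T3}, following statements of Donin, and in all characteristics by Dent and Tange \cite{DT}.

Here we give bases with no restriction on the weight, the characteristic or the orbit. To each semistandard tableau $T$ of shape $\lambda+(r,\ldots,r)$ and weight $(r,\ldots,r)$ we attach, by formula \eqref{eq.u}, a polynomial $u_T$ with integer coefficients. Theorem~\ref{thm.basis} says that the $u_T$ form a $k[\g]^G$-basis of $k[\g]^U_\lambda$. Theorem~\ref{thm.orbit} says that on each nilpotent orbit closure an explicit subset of them is a basis for the highest weight vectors.

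The subset consists of the catabolisable tableaux of Shimozono and Weyman \cite{SW2}. That these tableaux count the graded multiplicities is known, see \cite{BMP}; for the nilpotent cone see also \cite{LLT1}. The counting argument behind Theorem~\ref{thm.basis} is close to Baumann's treatment \cite{Bau} of the conjugating representation of a semisimple group by canonical bases. Leading monomials of highest weight vectors attached to Littlewood--Richardson tableaux were used in \cite{HTW}, and sums over cosets like those in \eqref{eq.u} occur in \cite{DT}. For Theorem~\ref{thm.orbit} we use the relation between nilpotent orbits and affine Demazure modules, which goes back to Lusztig \cite{Lus} and Shimozono \cite{Sh}. Standard monomial bases for such modules in level one were given in \cite{KLMW}. The main point in our proof is that the $u_T$ pair unitriangularly with Kashiwara's global basis in a Fock space of level $r$.

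Section~\ref{s.prelim} contains notation and a dimension formula. In Section~\ref{s.semiinvs} we define the $u_T$, prove Theorem~\ref{thm.basis} and obtain generators of the algebra $k[\g]^U$. Section~\ref{s.fock} establishes the triangularity of the global basis, and Theorem~\ref{thm.orbit} is proved in Section~\ref{s.orbits}. In Section~\ref{s.cons} we pass to whole coordinate rings and to arbitrary conjugacy classes. We also obtain higher Specht bases for all Garsia--Procesi modules. Such bases had been constructed for two-row shapes in \cite{GR} and for three-row and hook shapes in \cite{CGH}.

\section{Preliminaries}\label{s.prelim}
The field $k$ is algebraically closed, $G=\GL_n$ with $n\ge2$, $\g=\gl_n$, and $V=k^n$ has standard basis $e_1,\ldots,e_n$. We write $B$ and $U$ for the upper triangular and upper unitriangular subgroups. Weights are elements of $\mb Z^n$, and $\one=(1,\ldots,1)$. Our convention is that $0\in\mb N$. The action on $k[\g]$ is $(g\cdot f)(X)=f(g^{-1}Xg)$, and $k[\g]^U_\lambda$ is the space of $B$-semi-invariants of weight $\lambda$. It vanishes unless $\lambda$ is dominant with coordinate sum $0$, and \emph{$\lambda$ will always denote such a weight}. The algebra $k[\g]^G$ is a polynomial ring in the functions $s_i(X)={\rm tr}\wedge^iX$, $1\le i\le n$. We write $L(\mu)$ for the irreducible $\GL_n(\mb C)$-module and $\nabla(\mu)$ for the induced $G$-module of highest weight $\mu$.

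For a partition $\eta$ of $n$, let $\mc N_\eta$ be the set of $X\in\g$ for which there is a flag $V=V_0\supset V_1\supset\cdots$ with $\dim V_{l-1}/V_l=\eta_l$ and $XV_{l-1}\subseteq V_l$. This is the closure of the nilpotent orbit whose Jordan type is the transposed partition $\eta'$. The nilpotent cone is $\mc N_{(1^n)}$. We need the following known results.

\begin{prop}\label{prop.known}\
\begin{enumerate}[{\rm(i)}]
\item {\rm(\cite{Don}; see also \cite[Prop.~1]{T1}, \cite[Sect.~4]{T2})} The $G$-modules $k[\g]$ and $k[\mc N_\eta]$ have good filtrations, and the restriction map $k[\g]^U_\lambda\to k[\mc N_\eta]^U_\lambda$ is surjective. For the nilpotent cone its kernel is $\sum_is_i\,k[\g]^U_\lambda$.
\item {\rm(\cite{BK}, \cite{KP})} If $k=\mb C$, then $\mb C[\mc N_\eta]\cong\mb C[G/\prod_l\GL_{\eta_l}]$ as $G$-modules.
\end{enumerate}
\end{prop}

For a module $W$ with a good filtration, $\dim W^U_\lambda$ is the multiplicity of $\nabla(\lambda)$ in it \cite[II.4.16]{Jan}. Hence the dimensions of the graded pieces of $k[\g]^U_\lambda$ do not depend on $k$.

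Fix integers $r\ge1$ and $N\ge2$. Let $M=(m_{ij})$ be an $n\times N$ matrix over $\mb N$ with all row sums equal to $r$. For $1\le i<n$ and $1\le j\le N$ put
\begin{equation}\label{eq.eps}
\delta_{ij}(M)=\sum_{l\le j}m_{i+1,l}-\sum_{l<j}m_{il}\,,\qquad \epsilon_i(M)=\max_j\delta_{ij}(M)\ge0\,.
\end{equation}
Call $d\in\mb N^n$ \emph{admissible} for $M$ if $d_{i+1}-d_i\ge\epsilon_i(M)$ for all $i<n$. The smallest admissible vector $d(M)$ is given by
\begin{equation}\label{eq.d}
d(M)_i=\epsilon_1(M)+\cdots+\epsilon_{i-1}(M)\,.
\end{equation}

A weakly increasing $d\in\mb N^n$ defines the diagram $\{(i,c)\,|\,1\le i\le n,\ d_i\le c<d_i+r\}$. We draw it with the column index $c$ \emph{increasing from right to left}. Then it is the skew diagram $(\mu+r\one)/\mu$, where $\mu=d_n\one-d$. Let $S(d,M)$ be its filling in which row $i$ has $m_{ij}$ entries $j$ and weakly increases from left to right. In row $i+1$ the entries $\le j$ are those with $c\ge d_{i+1}+r-\sum_{l\le j}m_{i+1,l}$. In row $i$ the entries $\ge j$ are those with $c<d_i+r-\sum_{l<j}m_{il}$. So $S(d,M)$ is semistandard if and only if $d$ is admissible for $M$.

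For a partition $\nu$ of $rn$, let $\Tab(\nu)$ be the set of semistandard tableaux of shape $\nu$ in which each of $1,\ldots,n$ occurs $r$ times. Assume $N\ge n$. For $T\in\Tab(\nu)$ let $M(T)$ be the matrix for which $m_{ij}$ is the number of entries $i$ in row $j$ of $T$, and put $d(T)=d(M(T))$. The matrices $M(T)$ are characterised by the inequalities $\sum_{l\le i}m_{l,j+1}\le\sum_{l<i}m_{lj}$. The same inequalities express the lattice word condition for $S(d,M)$. Thus the Littlewood--Richardson tableaux of weight $\nu$ on our diagram are the $S(d,M(T))$ with $T\in\Tab(\nu)$ and $d$ admissible for $M(T)$.

\begin{lem}\label{lem.dim}
Let $r\ge-\lambda_n$ and $\nu=\lambda+r\one$. The dimension of the degree $e$ piece of $k[\g]^U_\lambda$ is the number of pairs $(d,T)$ with $T\in\Tab(\nu)$, $d$ admissible for $M(T)$ and $\sum_id_i=e$.
\end{lem}

\begin{proof}
We may take $k=\mb C$. By Cauchy's formula the degree $e$ piece of $\mb C[\g]$ is the direct sum of the modules ${\rm End}(L(-d))$, for the weakly increasing $d\in\mb N^n$ with sum $e$. Put $\mu=d_n\one-d$. The multiplicity of $L(\lambda)$ in ${\rm End}(L(-d))={\rm End}(L(\mu))$ equals that of $L(\mu+r\one)$ in $L(\mu)\ot L(\nu)$. Now apply the Littlewood--Richardson rule.
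\end{proof}

\section{The basic semi-invariants}\label{s.semiinvs}
Given $\lambda$, choose any $r\ge\max(1,-\lambda_n)$ and put $\nu=\lambda+r\one$ and $N=n$. Let $T\in\Tab(\nu)$ and $d=d(T)$. For a box $b$ of $\nu$ we write $\row(b)$ for its row index and $T(b)$ for its entry, and we put
$$c(b)=d_{T(b)}+\#\{\text{boxes with entry $T(b)$ in columns to the left of $b$}\},\qquad a(b)=\lfloor c(b)/r\rfloor\,.$$
On the boxes with entry $i$ the function $c$ takes $r$ consecutive values. So for $0\le p<r$ there is exactly one box $b_{ip}$ with entry $i$ and $c(b_{ip})\equiv p\pmod r$. Put $a_{ip}=a(b_{ip})$. Let $C_\nu$ be the column stabiliser of $\nu$, and let $K$ be the group of all permutations of the boxes that preserve $c$. We define
\begin{equation}\label{eq.u}
u_T(X)=\sum_{\sigma\in C_\nu/(C_\nu\cap K)}\sgn(\sigma)\prod_{p=0}^{r-1}
\det\big(X^{a_{1p}}e_{\row(\sigma b_{1p})}\,\big|\cdots\big|\,X^{a_{np}}e_{\row(\sigma b_{np})}\big)\,.
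\end{equation}
Replacing $\sigma$ by $\sigma\kappa$, $\kappa\in K$, permutes columns within the determinants and multiplies their product by $\sgn(\kappa)$. So the summands depend only on the cosets. Since
\begin{equation}\label{eq.hermite}
\sum_{c=d_i}^{d_i+r-1}\lfloor c/r\rfloor=d_i\,,
\end{equation}
the polynomial $u_T$ is homogeneous of degree $\sum_id_i$.

We shall need a formal version of \eqref{eq.u}. The notation of the next three paragraphs makes sense for every $N$. Give $\mb Z[t]^N$ the basis $\mathsf e_z$, $z\ge1$, where $\mathsf e_{aN+j}=t^ae_j$ for $a\ge0$ and $1\le j\le N$. Put
$$\sF=\big(\textstyle\bigwedge^n_{\mb Z}\mb Z[t]^N\big)^{\ot r},\qquad \sF_k=k\ot_{\mb Z}\sF\,.$$
An \emph{array} is a family $Z=(z_{ip})$, $1\le i\le n$, $0\le p<r$, of positive integers which is strictly increasing in $i$. We call $i$ the row index and $p$ the column index. Identifying $Z$ with $\bigotimes_p\mathsf e_{z_{1p}}\wedge\cdots\wedge\mathsf e_{z_{np}}$, we obtain a basis of $\sF$.

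The group $\GL_N$ acts on $\sF_k$. For $X\in\g$ and an $n\times N$ matrix $Y$, the map $t^av\mapsto X^aYv$ induces a linear map $f\mapsto[f](X,Y)$ from $\sF_k$ to $(\wedge^nV)^{\ot r}=k$. For an array $Z$ the function $[Z]$ is a product of $r$ determinants. For $g\in G$ and $g'\in\GL_N$ we have
\begin{equation}\label{eq.equiv}
[f](gXg^{-1},gY)=\det(g)^r[f](X,Y)\,,\qquad [g'f](X,Y)=[f](X,Yg')\,.
\end{equation}

Let $x={\rm diag}(x_1,\ldots,x_n)$ and $y=(y_{ij})$ be matrices of indeterminates. Order monomials lexicographically, with
$$x_n>\cdots>x_1>y_{11}>y_{21}>\cdots>y_{n1}>y_{12}>y_{22}>\cdots\,.$$
Let $\mon(Z)$ be the monomial with one factor $x_i^ay_{ij}$ for each entry $z_{ip}=aN+j$ of $Z$. In each determinant of $[Z](x,y)$ the diagonal term is the largest. So $\mon(Z)$ is the leading monomial of $[Z](x,y)$, and its coefficient is $1$. If $d$ is admissible for $M$, define $Z(d,M)$ by putting $z_{ip}=aN+j$ whenever $S(d,M)$ has entry $j$ at $(i,ar+p)$. It is an array because $S(d,M)$ is semistandard, and \eqref{eq.hermite} gives $\mon(Z(d,M))=x^dy^M$. We put $Z_T=Z(d(T),M(T))$.

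Return to $N=n$. For vectors $v_b\in\mb Z^n$ indexed by the boxes of $\nu$ put
$$\Theta_T\big((v_b)_b\big)=\sum_{\sigma\in C_\nu/(C_\nu\cap K)}\sgn(\sigma)\bigotimes_{p=0}^{r-1}t^{a_{1p}}v_{\sigma b_{1p}}\wedge\cdots\wedge t^{a_{np}}v_{\sigma b_{np}}\in\sF\,.$$
Multiplying by $|C_\nu\cap K|$ gives the sum over all of $C_\nu$. As $\sF$ is torsion-free, $\Theta_T$ is alternating in the vectors of each column of $\nu$. So it induces a $\GL_n$-homomorphism from $\wedge^{\nu'}V:=\bigotimes_l\wedge^{\nu'_l}V$ to $\sF_k$. Put $\theta_T=\Theta_T((e_{\row(b)})_b)\in\sF$. Over every field this is a highest weight vector of weight $\nu$, and $u_T(X)=[\theta_T](X,I)$, where $I$ is the identity matrix. By \eqref{eq.equiv},
\begin{equation}\label{eq.hom}
[\theta_T](X,g)=\det(g)^ru_T(g^{-1}Xg)\qquad\text{for all }g\in G\,.
\end{equation}
Taking $g\in B$ shows that $u_T\in k[\g]^U_\lambda$.

The map $b\mapsto(T(b),c(b))$ is a bijection from the boxes of $\nu$ to those of $S(d,M(T))$, and the entry at the image of $b$ is $\row(b)$. The next lemma expresses that it is, up to conventions, a picture in the sense of \cite{Zel}.

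\begin{lem}\label{lem.picture}\
\begin{enumerate}[{\rm(i)}]
\item The function $c$ weakly increases down the columns of $\nu$.
\item If $c(b')\ge c(b)$ and $\row(b')\ge\row(b)$, then $T(b')\ge T(b)$. If moreover $T(b')=T(b)$, then $\row(b')=\row(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i).\ Fix a column index $l$, and let $n_i$ be the number of entries $i$ in the columns $\ge l$ of $T$. A box in column $l$ with entry $i$ has $c=d_i+r-n_i$. So it is enough to show that $n_{i+1}-n_i\le\epsilon_i(M(T))$ for all $i<n$. We may assume $n_{i+1}>0$. Let $j$ be the largest index of a row which has an $i+1$ in a column $\ge l$. The entries of row $j$ in the columns $<l$ are at most $i+1$. Hence each $i$ in a row $<j$ and a column $<l$ has an $i+1$ directly below it. The columns $<l$ therefore contribute at least $0$ to $\delta_{ij}(M(T))$. The columns $\ge l$ contribute at least $n_{i+1}-n_i$.\\
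(ii).\ In the semistandard tableau $S(d,M(T))$ the image of $b'$ lies weakly to the left of the image of $b$, and its entry is at least as large. So it cannot lie in a higher row, and if it lies in the same row, then the entries agree.
\end{proof}

\begin{lem}\label{lem.lead}
The element $\theta_T-Z_T$ is a $\mb Z$-linear combination of arrays $Z$ with $\mon(Z)<\mon(Z_T)$.
\end{lem}

\begin{proof}
The trivial coset contributes $Z_T$. Let $\sigma\in C_\nu$, $\sigma\notin K$. If its summand is nonzero, then sorting the exterior factors only moves factors with the same $a$ and $p$. So the summand is $\pm Z$, where
$$\mon(Z)=x^d\prod_by_{T(b),\row(wb)}=x^d\prod_by_{T(w^{-1}b),\row(b)}$$
for some $w\in\sigma K$. We have $w\ne1$ and $c\circ w^{-1}=c\circ\sigma^{-1}$. Hence $c\circ w^{-1}$ and $c$ have the same multiset of values on each column of $\nu$.

Let $j$ be the first row that $w$ does not fix pointwise, and let $b$ be a box in row $j$. Then $\row(w^{-1}b)\ge j$. Since the boxes above $b$ are fixed, $c(w^{-1}b)$ is the value of $c$ at $b$ or at a box below $b$. So $c(w^{-1}b)\ge c(b)$ and $T(w^{-1}b)\ge T(b)$, by Lemma~\ref{lem.picture}.

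Suppose that $T(w^{-1}b)=T(b)$ for all $b$ in row $j$. Then $w^{-1}$ permutes row $j$, by Lemma~\ref{lem.picture}(ii). Summing over the row gives $c(w^{-1}b)=c(b)$ for all these $b$. A box is determined by the values of $T$ and $c$, so $w$ fixes row $j$ pointwise, a contradiction. Thus $\mon(Z)$ and $\mon(Z_T)$ agree in the $x_i$ and in the $y_{il}$ with $l<j$, and $\mon(Z)$ is strictly smaller in the variables $y_{1j},\ldots,y_{nj}$.
\end{proof}

As in \cite{T1}, we call $\lambda\ne0$ \emph{primitive} if it is not the sum of two nonzero dominant weights with coordinate sum $0$.

\begin{thm}\label{thm.basis}
Let $\lambda$ be any dominant weight with coordinate sum $0$, let $r\ge\max(1,-\lambda_n)$ and put $\nu=\lambda+r\one$.
\begin{enumerate}[{\rm(i)}]
\item The $u_T$, $T\in\Tab(\nu)$, form a basis of the $k[\g]^G$-module $k[\g]^U_\lambda$.
\item If $\lambda$ is primitive, then all nontrivial $k$-linear combinations of the $u_T$ are irreducible polynomials.
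\end{enumerate}
\end{thm}

\begin{proof}
(i).\ For $\alpha\in\mb N^n$ put $s^\alpha=s_1^{\alpha_1}\cdots s_n^{\alpha_n}$. The leading monomial of $s_i(x)$ is $x_{n-i+1}\cdots x_n$. By \eqref{eq.hom} and Lemma~\ref{lem.lead}, the polynomial $\det(y)^r(s^\alpha u_T)(y^{-1}xy)$ has leading coefficient $1$ and leading monomial
$$x^dy^{M(T)},\qquad\text{where }d=d(T)+\sum_i\alpha_i\,(0^{n-i},1^i)\,.$$
For fixed $T$ the map $\alpha\mapsto d$ is a bijection from $\mb N^n$ to the set of vectors admissible for $M(T)$. So the leading monomials are distinct, and the $s^\alpha u_T$ are linearly independent over $k$. The degree of $s^\alpha u_T$ is $\sum_id_i$. By Lemma~\ref{lem.dim} these elements span each graded piece of $k[\g]^U_\lambda$.\\
(ii).\ The top degree term of such a combination is nonzero on the nilpotent cone, by (i) and Proposition~\ref{prop.known}(i). By \cite[Lem.~3]{T1}, a polynomial is irreducible if its top degree term has this property and is a $B$-semi-invariant of primitive weight.
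\end{proof}

For the next result choose one $r$ for each $\lambda$. Let $\Gamma$ be the additive monoid of pairs $(d,L)$, with $d\in\mb N^n$ and $L=(l_{ij})$ a lower triangular integer $n\times n$ matrix, such that
\begin{enumerate}[(1)]
\item the row sums of $L$ are zero,
\item the numbers $\sum_{i'\le i}l_{i'j}$, $1\le j\le i\le n$, form a Gelfand--Tsetlin pattern,
\item $d_{i+1}-d_i\ge\delta_{ij}(L)$ for all $i<n$ and all $j$.
\end{enumerate}
Since $\delta_{ij}(I)=0$, its elements are the pairs $(d,M(T)-rI)$ with $d$ admissible for $M(T)$, where $T$ runs over the tableaux for all $\lambda$. It is the set of lattice points in a pointed rational polyhedral cone. By Gordan's Lemma it has finitely many indecomposable elements, and these generate it.

\begin{cor}\label{cor.gens}
The $k$-algebra $k[\g]^U$ is generated by $s_1,\ldots,s_n$ and the finitely many $u_T$ for which $(d(T),M(T)-rI)$ is indecomposable in $\Gamma$.
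\end{cor}

\begin{proof}
Extend leading monomials multiplicatively to rational functions. For $0\ne f\in k[\g]^U$ let $\gamma(f)$ be the exponent of the leading monomial of $f(y^{-1}xy)$. By the proof of Theorem~\ref{thm.basis}, $\gamma$ maps the basis $(s^\alpha u_T)$ of $k[\g]^U$ bijectively onto $\Gamma$. Hence $\gamma$ takes all its values in $\Gamma$, and every indecomposable element is its value on one of the stated generators. So for homogeneous $f$ there is a product $f'$ of the generators with $\gamma(f')=\gamma(f)$, and it has the same degree as $f$. Subtracting a multiple of $f'$ lowers the leading monomial. In a fixed degree this can be repeated only finitely often.
\end{proof}

\begin{rems}\label{rems.example}
1.\ The degree of $u_T$ is $\sum_i(n-i)\epsilon_i(M(T))$. By \cite{LLT1} this is the charge of $T$.\\
2.\ Take $n=4$, $\lambda=(2,1,-1,-2)$ and $r=2$. This is the weight for which the method of \cite[Sect.~4]{T1} was seen to fail in \cite{T2}. Listed by rows, the tableaux are
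\begin{gather*}
1134/224/3,\quad 1133/224/4,\quad 1123/234/4,\quad 1124/234/3,\\
1123/244/3,\quad 1124/233/4,\quad 1122/334/4,
\end{gather*}
and the degrees are $3,4,5,5,6,6,7$. The first two have $d(T)=(0,0,1,2)$ and $(0,0,2,2)$. With $\Delta=X_{31}X_{42}-X_{32}X_{41}$, they give $u_T=X_{41}\Delta$ and $u_T=\big((X^2)_{41}-{\rm tr}(X)X_{41}\big)\Delta$.
\end{rems}

\section{The Fock space}\label{s.fock}
In this section $r\ge1$ and $N\ge2$ are fixed and $n\ge0$ is arbitrary. Residues are taken modulo $N$.

An \emph{extended array} is a family of integers $Z=(z_{ip})$, for all integers $i\le n$ and $0\le p<r$, which is strictly increasing in $i$ and satisfies $z_{ip}=i$ for $i\ll0$. We identify arrays with the extended arrays that have $z_{ip}=i$ for all $i\le0$. The one with $z_{ip}=i$ for all $i$ is denoted by $\varnothing$. The shift $\iota_h$, given by $(\iota_hZ)_{i+h,p}=z_{ip}+h$, is a bijection from the extended arrays for $n$ to those for $n+h$.

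We call $Z$ \emph{cylindric} if $z_{i0}\ge z_{i1}\ge\cdots\ge z_{i,r-1}\ge z_{i0}-N$ for all $i$. If we prolong the rows to all $p\in\mb Z$ by $z_{i,p+r}=z_{ip}-N$, then this means that the prolonged rows weakly decrease. A \emph{gap} in row $i$ is a pair $(z,p)$, $0\le p<r$, with $z_{i-1,p}<z<z_{ip}$. A \emph{node} in row $i$ is such a pair with $i\le z<z_{ip}$. The residue of $(z,p)$ is that of $z$. Let $\mc B$ be the set of cylindric extended arrays in which no row has gaps of all $N$ residues.

Let $\beta_{ij}(Z)$ be the total number of nodes of residue $j$ in the rows $\le i$. If $(z,p)$ is a node in a row $i<n$, then $(z+1,p)$ is a node in row $i+1$. The nodes in row $i+1$ which do not arise in this way are its gaps. So for $i<n$,
\begin{equation}\label{eq.gaps}
\beta_{i+1,j+1}(Z)-\beta_{ij}(Z)=\#\{\text{gaps of residue $j+1$ in the rows}\le i+1\}\ge0\,.
\end{equation}
Write $Z\preceq Z'$ if $\beta_{ij}(Z')\le\beta_{ij}(Z)$ for all $i\le n$ and all $j$, with equality when $i=n$. This relation is reflexive and transitive.

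\begin{lem}\label{lem.arrays}\
\begin{enumerate}[{\rm(i)}]
\item The cylindric arrays are the $Z(d,M)$ with $d$ admissible for $M$. Such an array lies in $\mc B$ if and only if $d=d(M)$.
\item If $Z$ is an array and $Z\preceq Z'$, then $Z'$ is an array and $\mon(Z)\le\mon(Z')$.
\item The relation $\preceq$ is a partial order on $\mc B$.
\end{enumerate}
\end{lem}

\begin{proof}
(i).\ After prolonging the rows of $Z(d,M)$, the entries $z_{ic}$ that lie in $\{1,\ldots,N\}$ form the tableau $S(d,M)$. They weakly decrease in $c$, so $Z(d,M)$ is cylindric. Conversely, in the prolonged row $i$ of a cylindric array the entries in $\{1,\ldots,N\}$ occupy $r$ consecutive places, starting at some $d_i\ge0$. As the columns increase, $d$ weakly increases and these entries form a semistandard tableau $S(d,M)$.

For $1\le j,l\le N$, the number of $z\equiv j$ with $0<z<aN+l$ is $a+1$ if $l>j$, and $a$ otherwise. Hence, for $i\ge1$, the number of gaps of residue $j$ in row $i+1$ of $Z(d,M)$ is
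$$d_{i+1}+\sum_{l>j}m_{i+1,l}-d_i-\sum_{l\ge j}m_{il}=d_{i+1}-d_i-\delta_{ij}(M)\,.$$
In row $1$ it is $d_1+\sum_{l>j}m_{1l}$. The minima over $j$ are $d_{i+1}-d_i-\epsilon_i(M)$ and $d_1$. They all vanish exactly when $d=d(M)$.\\
(ii).\ All $\beta_{0j}(Z')$ vanish, so $Z'$ is an array. Write $\mon(Z)=x^dy^M$ and $\mon(Z')=x^{d'}y^{M'}$. By the same count, for $1\le j\le N$,
$$\beta_{ij}(Z)=\sum_{1\le i'\le i}\Big(d_{i'}+r-\sum_{l\le j}m_{i'l}\Big)+\text{a constant independent of }Z\,.$$
Taking $j=N$, the partial sums of $d'$ are at most those of $d$, and the totals agree. So $x^{d'}\ge x^d$. If $d'=d$, then $\sum_{i'\le i,\,l\le j}(m'_{i'l}-m_{i'l})\ge0$ for all $i,j$, and so $y^{M'}\ge y^M$.\\
(iii).\ After a shift, two given elements of $\mc B$ are arrays. By (i), a cylindric array is determined by its monomial. Now use (ii).
\end{proof}

Let $\mc F$ be the $\mb Q(q)$-vector space with the extended arrays as a basis. A pair $(z,p)$ is \emph{addable} for $Z$ if column $p$ contains $z$ but not $z+1$. It is \emph{removable} if column $p$ contains $z+1$ but not $z$. To add or remove the pair is to replace the one entry by the other. Order the pairs lexicographically, and put
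$$F_jZ=\sum q^{\,e}Z'\,.$$
Here $Z'$ is obtained from $Z$ by adding a pair of residue $j$, and $e$ is the number of addable minus the number of removable pairs of residue $j$ that precede it. There are similar operators $E_j$ which remove pairs. At $q=1$, $E_j$ is the adjoint of $F_j$ for the bilinear form $\la\ ,\ \ra$ in which the extended arrays are orthonormal.

To define the crystal operators, list the addable and removable pairs of residue $j$ in increasing order as signs $+$ and $-$, and cancel adjacent signs $+-$ repeatedly. Then $\tilde f_j$ adds the first remaining $+$, and $\tilde e_j$ removes the last remaining $-$. The result is $0$ if there is no such sign.

Put $\mc A=\mb Z[q,q^{-1}]$ and $F_j^{(m)}=F_j^m/[m]!$. For a sequence of residues $\bj=(j_1,\ldots,j_l)$ put
$$\bD(\bj)=\sum_{m_1,\ldots,m_l\ge0}\mc A\,F_{j_1}^{(m_1)}\cdots F_{j_l}^{(m_l)}\varnothing\,,\qquad
\mc B(\bj)=\{\tilde f_{j_1}^{m_1}\cdots\tilde f_{j_l}^{m_l}\varnothing\,|\,m_i\ge0\}\setminus\{0\}\,.$$
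Let $\bV_{\mc A}$ be the sum of all the $\bD(\bj)$, and let $\bV$ be its $\mb Q(q)$-span.

\begin{prop}[{\cite{JMMO}, \cite[Sect.~2.1]{FLOTW}, \cite{K1}, \cite[Sect.~3]{K2}}]\label{prop.global}\
\begin{enumerate}[{\rm(i)}]
\item The $E_j$ and $F_j$ make $\mc F$ an integrable $U_q(\widehat{\mathfrak{sl}}_N)$-module with the crystal just described. The submodule $\bV$ is irreducible with highest weight vector $\varnothing$, and its crystal is $\mc B$. The divided powers of the $E_j$ and $F_j$ preserve $\bV_{\mc A}$.
\item There is a semilinear involution of $\bV$, with $q\mapsto q^{-1}$, which fixes all vectors $F_{j_1}^{(m_1)}\cdots F_{j_l}^{(m_l)}\varnothing$. The $\mc A$-module $\bV_{\mc A}$ has a basis of weight vectors $\bG(Z)$, $Z\in\mc B$, which are fixed by this involution and satisfy $\bG(Z)\in Z+\sum_{Z'}q\mb Z[q]Z'$.
\item If $Z\in\mc B$, $\tilde e_jZ=0$ and $\tilde f_j^mZ\ne0$, then $F_j^{(m)}\bG(Z)-\bG(\tilde f_j^mZ)$ is an $\mc A$-linear combination of elements $\bG(Z')$ with $\tilde e_j^{m+1}Z'\ne0$.
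\item The set $\mc B(\bj)\cup\{0\}$ is stable under all $\tilde e_j$. The Demazure module $\mb Q(q)\bD(\bj)$ is stable under all $E_j$ and has basis $\bG(Z)$, $Z\in\mc B(\bj)$.
\end{enumerate}
\end{prop}

In the notation of \cite{FLOTW} we are dealing with the weight $r\Lambda_0$. Column $p$ of $Z$ corresponds to the partition with column lengths $z_{np}-n,\,z_{n-1,p}-(n-1),\ldots$, and a node $(z,p)$ lies on its diagonal $n-z$. The gaps in row $i$ are the right ends of the rows of length $n+1-i$, so $\mc B$ is the set of highest-lift multipartitions. The weight of $Z$ is given by the numbers $\beta_{nj}(Z)$, and the weight spaces are finite-dimensional. Part (iv) is \cite[Prop.~3.2.3]{K2} when $\bj$ is a reduced word. The general case follows, since prefixing a letter which does not increase the length changes neither the Demazure module nor its crystal.

\begin{lem}\label{lem.integral}\
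\begin{enumerate}[{\rm(i)}]
\item If $Z\in\mc B$ and $\tilde e_jZ\ne0$, then $\bG(Z)\in\sum_{m>0}F_j^{(m)}\bV_{\mc A}$.
\item The $\bG(Z)$, $Z\in\mc B(\bj)$, form an $\mc A$-basis of $\bD(\bj)$. In particular, $\bD(\bj)=\bV_{\mc A}\cap\mb Q(q)\bD(\bj)$ is stable under all $E_j^{(m)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Z=\tilde f_j^mZ_0$ with $\tilde e_jZ_0=0$. By Proposition~\ref{prop.global}(iii), $\bG(Z)-F_j^{(m)}\bG(Z_0)$ is a combination of elements $\bG(Z')$ of the same weight and with a larger value of $m$. Descending induction on $m$ gives (i).

For (ii) it suffices, by Proposition~\ref{prop.global}(ii) and (iv), to show that $\bG(Z)\in\bD(\bj)$ for $Z\in\mc B(\bj)$. Take $j=j_1$ above. Then $Z_0\in\mc B(j_2,\ldots,j_l)$, so $F_j^{(m)}\bG(Z_0)\in\bD(\bj)$ by induction on $l$. The $Z'$ that occur lie in $\mc B(\bj)$ by Proposition~\ref{prop.global}(iv), so the same descending induction applies.
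\end{proof}

The following construction is of the kind used in \cite{LLT2}, \cite{Jac} and \cite{KLMW}. We give the proof because we need the specific order $\preceq$.

\begin{lem}\label{lem.monomial}
For each $Z\in\mc B$ there is a vector $v_Z=F_{j_1}^{(m_1)}\cdots F_{j_l}^{(m_l)}\varnothing$ in which $Z$ has coefficient $1$ and in which only extended arrays $\succeq Z$ occur.
\end{lem}

\begin{proof}
We use induction on the number of nodes, starting with $v_\varnothing=\varnothing$. Let $Z\ne\varnothing$ and consider the first row that has a gap. Since $Z\in\mc B$, there is a $j$ such that this row has a gap of residue $j$ and none of residue $j+1$. Let $h\le n$ be maximal such that the rows $\le h$ have no gap of residue $j+1$. Every gap $(z,p)$ of residue $j$ in a row $i\le h$ then has $z_{ip}=z+1$, so it is removable. Let $m\ge1$ be the number of these gaps, and let $Z^-$ be obtained by removing all of them. In other words, we lower every entry of residue $j+1$ in the rows $\le h$ that can be lowered.

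\emph{Step 1: $Z^-\in\mc B$.} Suppose that an inequality $z_{ip}\ge z_{i,p+1}$ in a prolonged row fails for $Z^-$. Then both entries equal some $z+1$ in $Z$, and only the first is lowered. This means that $z_{i-1,p}<z=z_{i-1,p+1}$, which is impossible. So $Z^-$ is cylindric. In passing to $Z^-$, each gap of residue $j$ in a row $i\le h$ disappears, and if $i<n$ it is replaced by a gap of residue $j+1$ in row $i+1$. So the rows $\le h$ of $Z^-$ have no gap of residue $j$. Row $h+1$, if it exists, already had a gap of residue $j+1$. The gaps of the later rows are unchanged.

\emph{Step 2: $Z$ has coefficient $1$ in $F_j^{(m)}Z^-$.} Let $(z,p)$ be one of the $m$ pairs, so that $z_{ip}=z+1$ for some $i\le h$. Let $(z',p')$ be a smaller pair of residue $j$. Either $z'=z$ and $p'<p$, or $z'\le z-N$. In both cases $z_{ip'}\ge z'+1$, as $Z$ is cylindric. There are no gaps of residue $j+1$ in the rows $\le i$, so $z'+1$ is an entry of column $p'$ in one of these rows. Hence $(z',p')$ is either one of our $m$ pairs, or neither addable nor removable. So our $m$ pairs come first among the addable and removable pairs of residue $j$ for $Z^-$. Summing over the orders in which they can be added, the coefficient of $Z$ in $F_j^mZ^-$ is $\sum_{w\in\Sym_m}q^{2\ell(w)-m(m-1)/2}=[m]!$.

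\emph{Step 3.} Put $v_Z=F_j^{(m)}v_{Z^-}$. Let $Z'\succeq Z^-$, and let $Z''$ be obtained from $Z'$ by adding $m$ pairs of residue $j$. For residues $j'\ne j$ we have
$$\beta_{ij'}(Z'')=\beta_{ij'}(Z')\le\beta_{ij'}(Z^-)=\beta_{ij'}(Z)\,.$$
For $i\ge h$ we have $\beta_{ij}(Z'')\le\beta_{ij}(Z')+m\le\beta_{ij}(Z^-)+m=\beta_{ij}(Z)$. All these are equalities for $i=n$. For $i<h$, equation \eqref{eq.gaps} and the choice of $h$ give
$$\beta_{ij}(Z'')\le\beta_{i+1,j+1}(Z'')\le\beta_{i+1,j+1}(Z)=\beta_{ij}(Z)\,.$$
So $Z''\succeq Z$. If $Z''=Z$, then the case $i=h$ shows that all $m$ raised entries lie in the rows $\le h$. In these rows $Z$ has only $m$ entries of residue $j+1$ that can be lowered, so $Z'=Z^-$. By Step~2, $Z$ has coefficient $1$ in $v_Z$.
\end{proof}

Write $\bG_1(Z)$ for the value of $\bG(Z)$ at $q=1$.

\begin{prop}\label{prop.triangular}
Let $Z\in\mc B$ be an array. Then $\bG_1(Z)$ is a $\mb Z$-linear combination of arrays $Z'$ with $\mon(Z')\ge\mon(Z)$, and the coefficient of $Z$ is $1$.
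\end{prop}

\begin{proof}
The $v_W$, $W\in\mc B$, are linearly independent by Lemmas~\ref{lem.monomial} and \ref{lem.arrays}(iii). Counting in each weight space, they form a basis of $\bV$. Write $\bG(Z)=\sum_Wc_W(q)v_W$. The involution shows that $c_W(q)=c_W(q^{-1})$. Let $W$ be minimal for $\preceq$ with $c_W\ne0$. Then $c_W$ is the coefficient of $W$ in $\bG(Z)$. It lies in $1+q\mb Z[q]$ if $W=Z$, and in $q\mb Z[q]$ otherwise. The symmetry forces $W=Z$ and $c_Z=1$. Therefore every extended array occurring in $\bG(Z)$ is $\succeq Z$. Now apply Lemma~\ref{lem.arrays}(ii).
\end{proof}

\section{Nilpotent orbit closures}\label{s.orbits}
Let $\eta$ be a partition of $n$. Throughout this section $h=\eta_1$ and $\hat\eta=(\eta_2,\eta_3,\ldots)$. Let $T\in\Tab(\nu)$ have rows $R_1,\ldots,R_n$, some possibly empty, each read from left to right. In the word
$$R_h\cdots R_2R_1\,R_n\cdots R_{h+1}$$
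delete the letters $\le h$ and subtract $h$ from the others. Let $\cat_h(T)$ be the Schensted insertion tableau of the result. Following \cite{SW2}, we call $T$ \emph{$\eta$-catabolisable} if
\begin{enumerate}[(a)]
\item for each $i\le h$, all entries $i$ of $T$ lie in row $i$, and
\item $\cat_h(T)$ is $\hat\eta$-catabolisable.
\end{enumerate}
The empty tableau is catabolisable for the empty partition. Let $\Tab_\eta(\nu)$ be the set of $\eta$-catabolisable tableaux in $\Tab(\nu)$.

In the next two lemmas $N\ge2$ is fixed and we use induction on $n$, $0\le n\le N$. Both lemmas are trivial for $n=0$. Fix a reduced word $\mathbf w$, in the letters $1,\ldots,N-1$, for the longest element of $\Sym_N$. Define the sequence $\bj_\eta$ recursively: it is empty if $n=0$, and otherwise it is $\mathbf w$ followed by $\bj_{\hat\eta}$ with $h$ added to each term. Put $\mc B_\eta=\mc B(\bj_\eta)$. Let $D_\eta$ be the $k$-span of the vectors obtained from $\bD(\bj_\eta)$ by putting $q=1$.

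The shift $\iota_h$ preserves $\varnothing$ and $\mc B$, and it turns the operators of residue $j$ into those of residue $j+h$. So $\mc B_\eta$ and $D_\eta$ arise from $\iota_h\mc B_{\hat\eta}$ and $\iota_hD_{\hat\eta}$ by applying the $\tilde f_j^m$, respectively the $F_j^{(m)}$, along $\mathbf w$. The shift and the operators of nonzero residue send arrays to arrays or combinations of arrays. Hence $\mc B_\eta$ consists of arrays and $D_\eta\subseteq\sF_k$. At $q=1$ the $E_j$ and $F_j$ with $1\le j<N$ act on $\sF$ as the Chevalley generators of $\gl_N$. Arrays of the same weight in $\mc F$ have the same weight for the diagonal torus of $\GL_N$.

\begin{lem}\label{lem.crystal}
The elements of $\mc B_\eta$ that are killed by $\tilde e_1,\ldots,\tilde e_{N-1}$ are the $Z_T$ with $T$ an $\eta$-catabolisable tableau of weight $r\one$.
\end{lem}

\begin{proof}
Let $Z=Z(d,M)$ be an array in $\mc B$ and let $1\le j<N$. The pair $(aN+j,p)$ is addable if column $ar+p$ of $S(d,M)$ contains $j$ but not $j+1$, and removable if it contains $j+1$ but not $j$. The order on the pairs is the order of the columns from right to left. So $\tilde e_j$ and $\tilde f_j$ are the usual crystal operators on the skew tableau $S(d,M)$.

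Put $R_j=1^{m_{1j}}\cdots n^{m_{nj}}$, and let $P(Z)$ be the insertion tableau of $R_N\cdots R_1$. We use the following standard facts on these operators and the RSK correspondence; see \cite{vL} and, for the last one, \cite{K2}. The tableau $P(Z)$ is constant on each connected component for the operators with $1\le j<N$. Each component has a unique highest element, and the highest elements are the Littlewood--Richardson tableaux. The whole component is obtained from its highest element by applying powers of the $\tilde f_j$ along $\mathbf w$. By Lemma~\ref{lem.arrays}(i), the highest arrays in $\mc B$ are the $Z_T$, and clearly $P(Z_T)=T$.

We show by induction that an array $Z\in\mc B$ lies in $\mc B_\eta$ if and only if $P(Z)$ is $\eta$-catabolisable. The set $\iota_h\mc B_{\hat\eta}\cup\{0\}$ is stable under the $\tilde e_j$. So $\mc B_\eta$ is the union of the components whose highest element lies in $\iota_h\mc B_{\hat\eta}$, and we may assume that $Z=Z_T$.

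Now $Z'=\iota_h^{-1}Z_T$ is an array if and only if $z_{ip}=i$ for all $i\le h$ and all $p$. This is equivalent to (a), because (a) implies $d(T)_1=\cdots=d(T)_h=0$. In that case $Z'\in\mc B$, and its matrix is given by $m'_{ij}=m_{i+h,j+h}$, with the second index read modulo $N$. Hence $P(Z')=\cat_h(T)$. By induction, $Z'\in\mc B_{\hat\eta}$ is equivalent to (b).
\end{proof}

For nilpotent $X$ and any $n\times N$ matrix $Y$ put $\omega(X,Y)=\sum_Z[Z](X,Y)\,Z\in\sF_k$. The sum is over all arrays and has finitely many nonzero terms. We have $[f](X,Y)=\la f,\omega(X,Y)\ra$ for $f\in\sF_k$.

\begin{lem}\label{lem.span}
The space $D_\eta$ is the span of the $\omega(X,Y)$ with $X\in\mc N_\eta$ and $Y$ arbitrary.
\end{lem}

\begin{proof}
Call this span $\Omega_\eta$. It suffices to show that $D_\eta$ and $\Omega_\eta$ are the $\GL_N$-modules generated by $\iota_hD_{\hat\eta}$ and $\iota_h\Omega_{\hat\eta}$ respectively.

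The space $\iota_hD_{\hat\eta}$ is spanned by weight vectors and is stable under the $E_j^{(m)}$, by Lemma~\ref{lem.integral}(ii). So it is stable under the upper triangular subgroup $B_N$ of $\GL_N$. Let $\mathbf w=(j_1,\ldots,j_l)$, and let $U_{-j}$ be the root subgroup whose elements act as $\sum_m\tau^mF_j^{(m)}$, $\tau\in k$. Then $D_\eta$ is the span of $U_{-j_1}\cdots U_{-j_l}B_N\cdot\iota_hD_{\hat\eta}$. The product $U_{-j_1}\cdots U_{-j_l}B_N$ is dense in $\GL_N$, which gives the assertion for $D_\eta$.

By \eqref{eq.equiv}, $\omega(X,Yg')$ is the image of $\omega(X,Y)$ under the transpose of $g'$. So $\Omega_\eta$ is a $\GL_N$-module. Let $V'$ be the span of $e_{h+1},\ldots,e_n$. Let $X'\in\mc N_{\hat\eta}$ act on $V'$, and let $Y'=(v'_1|\cdots|v'_N)$ have its columns in $V'$. Define $X$ and $Y$ by
\begin{equation}\label{eq.special}
X|_{V'}=X',\quad Xe_j=v'_{N-h+j}\ \ (1\le j\le h),\quad Y=(e_1|\cdots|e_h|v'_1|\cdots|v'_{N-h})\,.
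\end{equation}
Then $X\in\mc N_\eta$. Put $v_{aN+j}=X^aYe_j$, and define $v'_z$ likewise from $(X',Y')$. Then $v_z=e_z$ for $z\le h$, and $v_{z+h}=v'_z\in V'$ for all $z\ge1$. For $z_1<\cdots<z_n$, the determinant $\det(v_{z_1}|\cdots|v_{z_n})$ therefore vanishes unless $z_i=i$ for all $i\le h$. In that case it equals $\det(v'_{z_{h+1}-h}|\cdots|v'_{z_n-h})$. So $\omega(X,Y)=\iota_h\omega(X',Y')$, and $\iota_h\Omega_{\hat\eta}\subseteq\Omega_\eta$.

Conversely, let $X\in\mc N_\eta$, with flag $(V_l)$, and assume $\omega(X,Y)\ne0$. The vectors $X^aYe_j$ span $V$, so the columns of $Y$ span $V/V_1$. After multiplying $Y$ on the right by an element of $\GL_N$, its last $N-h$ columns lie in $V_1$ and its first $h$ columns span a complement. A change of basis in $V$ multiplies $\omega(X,Y)$ by a nonzero scalar, and a suitable one brings the pair into the form \eqref{eq.special}.
\end{proof}

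\begin{thm}\label{thm.orbit}
Let $\eta$ be any partition of $n$, and let $\lambda$, $r$ and $\nu$ be as in Theorem~\ref{thm.basis}. The restrictions of the $u_T$, $T\in\Tab_\eta(\nu)$, form a basis of $k[\mc N_\eta]^U_\lambda$.
\end{thm}

\begin{proof}
Take $N=n$. By Theorem~\ref{thm.basis} and Proposition~\ref{prop.known}(i), the restrictions of all the $u_T$, $T\in\Tab(\nu)$, span $k[\mc N_\eta]^U_\lambda$. For scalars $c_T\in k$ put $u=\sum c_Tu_T$ and $\theta=\sum c_T\theta_T$. By \eqref{eq.hom} and the density of the invertible matrices, $u$ vanishes on $\mc N_\eta$ if and only if $[\theta](X,Y)=0$ for all $X\in\mc N_\eta$ and all $Y$. By Lemmas~\ref{lem.span} and \ref{lem.integral}(ii), this means that $\la\theta,\bG_1(Z)\ra=0$ for all $Z\in\mc B_\eta$.

Suppose that $\tilde e_jZ\ne0$ for some $1\le j<N$. By Lemma~\ref{lem.integral}(i), $\bG_1(Z)$ lies in the image of $F_j$ over $\mb Q$. Since $E_j\theta_T=0$, the integer $\la\theta_T,\bG_1(Z)\ra$ is zero. It is also zero if the $\GL_N$-weight of $Z$ is not $\nu$. By Lemma~\ref{lem.crystal} we conclude that
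\begin{equation}\label{eq.criterion}
u|_{\mc N_\eta}=0\quad\Longleftrightarrow\quad\la\theta,\bG_1(Z_{T'})\ra=0\ \text{ for all }T'\in\Tab_\eta(\nu)\,.
\end{equation}
In particular $\dim k[\mc N_\eta]^U_\lambda\le|\Tab_\eta(\nu)|$.

The monomials $\mon(Z_T)$ are distinct. By Lemma~\ref{lem.lead} and Proposition~\ref{prop.triangular},
$$\la\theta_T,\bG_1(Z_{T'})\ra=\begin{cases}1&\text{if }T=T',\\0&\text{if }\mon(Z_T)<\mon(Z_{T'}).\end{cases}$$
So the matrix of these numbers for $T,T'\in\Tab_\eta(\nu)$ is unitriangular. By \eqref{eq.criterion}, the $u_T$ with $T\in\Tab_\eta(\nu)$ are linearly independent on $\mc N_\eta$.
\end{proof}

\begin{rems}
1.\ In the example of Remarks~\ref{rems.example}, the first two tableaux are the $(2,1,1)$-catabolisable ones, and only the first is $(2,2)$-catabolisable. So $X_{41}\Delta$ spans the highest weight vectors of weight $(2,1,-1,-2)$ on the variety $X^2=0$.\\
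2.\ Theorem~\ref{thm.orbit} does not assert that the remaining $u_T$ vanish on $\mc N_\eta$. The linear relations among the restrictions are given by \eqref{eq.criterion}.
\end{rems}

\section{Some consequences}\label{s.cons}
For $T\in\Tab(\nu)$ and any filling $T'$ of $\nu$ with entries in $\{1,\ldots,n\}$, let $u_{T,T'}$ be given by \eqref{eq.u} with $T'$ in place of the function $\row$. It is the image of $(e_{T'(b)})_b$ under the map
$$\Phi_T:\wedge^{\nu'}V\ot{\det}^{-r}\to k[\g],\qquad v\mapsto[\Theta_T(v)](\,\cdot\,,I)\,,$$
which is a $G$-homomorphism by \eqref{eq.equiv}. For earlier work on bases of the rings $k[\mc N_\eta]$ see \cite{SW1}.

\begin{cor}\label{cor.ring}
Choose one $r$ for each $\lambda$. Let $\nu$ run over the resulting partitions $\lambda+r\one$, and let $T'$ run over the semistandard tableaux of shape $\nu$ with entries $\le n$. Then the $u_{T,T'}$ with $T\in\Tab(\nu)$ form a basis of $k[\g]$ over $k[\g]^G$. Those with $T\in\Tab_\eta(\nu)$ restrict to a $k$-basis of $k[\mc N_\eta]$.
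\end{cor}

\begin{proof}
Let $W$ be $k[\g]$ or $k[\mc N_\eta]$. Enumerate the weights as $\lambda^1,\lambda^2,\ldots$, with smaller weights in the dominance order coming first. Let $W_i$ be the largest submodule of $W$ whose dominant weights are among $\lambda^1,\ldots,\lambda^i$. As $W$ has a good filtration, $W_i/W_{i-1}\cong\nabla(\lambda^i)\ot W^U_{\lambda^i}$; see \cite[II.4.16, II.A]{Jan}.

Let $\lambda=\lambda^i$. The module $\wedge^{\nu'}V\ot\det^{-r}$ has unique highest weight $\lambda$, of multiplicity one. So $\Phi_T$ maps it into $W_i$. Furthermore, its homomorphisms to $\nabla(\lambda)$ are the multiples of the standard surjection $\pi$, which sends the semistandard $T'$ to a basis. Comparing highest weight vectors, $\Phi_T$ induces the map $v\mapsto\pi(v)\ot u_T$ to $W_i/W_{i-1}$. In the same way $s^\alpha\Phi_T$ induces $v\mapsto\pi(v)\ot s^\alpha u_T$. Now apply Theorems~\ref{thm.basis} and \ref{thm.orbit}.
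\end{proof}

\begin{cor}\label{cor.class}
Let $C$ be the closure of the conjugacy class of any $A\in\g$. Let $\eta$ be the transpose of the partition formed by the degrees of the invariant factors of $A$. Then Theorem~\ref{thm.orbit} and the last assertion of Corollary~\ref{cor.ring} hold with $C$ in place of $\mc N_\eta$.
\end{cor}

\begin{proof}
We may assume that $A$ is the direct sum of the companion matrices of its invariant factors $f_1,f_2,\ldots$, where $f_{i+1}$ divides $f_i$. Suitable diagonal conjugates of $\tau A$ depend polynomially on $\tau$ and give, at $\tau=0$, a nilpotent matrix of Jordan type $\eta'$. So the top degree term of a polynomial vanishing on $C$ vanishes on $\mc N_\eta$. Filtering $k[C]$ by degree, we get a graded $G$-equivariant surjection ${\rm gr}\,k[C]\to k[\mc N_\eta]$. It is enough to show that it is injective, for then both bases lift by induction on the degree.

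Let $H_A(e)$ be the dimension of the degree $\le e$ part of $k[C]$. It is the rank of the map that sends a polynomial $f$ of degree $\le e$ to the function $g\mapsto f(gAg^{-1})$. Replace the non-leading coefficients of the monic polynomials $f_i/f_{i+1}$ by algebraically independent complex numbers. This gives a semisimple complex matrix $A'$ with centraliser conjugate to $\prod_l\GL_{\eta_l}$. Ranks do not increase under specialisation, so $H_A\le H_{A'}$. For $A'$ the above surjection is bijective, since both sides have the same finite multiplicities by Proposition~\ref{prop.known}(ii). Finally, the Hilbert function of $k[\mc N_\eta]$ is independent of $k$, by Corollary~\ref{cor.ring}. So $H_A(e)$ is at most the dimension of the degree $\le e$ part of $k[\mc N_\eta]$, as required.
\end{proof}

Now let $k=\mb C$ and $r=1$. Then $\nu$ is a partition of $n$, and $\Tab(\nu)$ is the set of standard Young tableaux of shape $\nu$. The label $a(b)$ is $0$ on the entry $1$ of $T$. From $i$ to $i+1$ it stays the same if $i+1$ lies in a lower row than $i$, and increases by one otherwise. Let $R_\nu$ be the row stabiliser of $\nu$. For $T,T'\in\Tab(\nu)$ put
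$$f_{T,T'}=\sum_{\rho\in R_\nu}\sum_{\sigma\in C_\nu}\sgn(\rho)\prod_bx_{T'(\rho\sigma b)}^{a(b)}\,.$$
This is the higher Specht polynomial of \cite{ATY} for the transposes of $T$ and $T'$.

The Garsia--Procesi module $\mc R_\eta$ is the quotient of $\mb C[x_1,\ldots,x_n]$ by the restrictions to the diagonal matrices of the polynomials vanishing on $\mc N_\eta$. By \cite{DP} it has dimension $n!/\prod_l\eta_l!$. Monomial bases of $\mc R_\eta$ related to descents and catabolisability were given in \cite{CC} and \cite{Han}. The basis below is indexed differently from the one conjectured in \cite{GR}, and we do not claim that the two agree.

\begin{cor}\label{cor.specht}
The $f_{T,T'}$, with $\nu$ a partition of $n$, $T\in\Tab_\eta(\nu)$ and $T'\in\Tab(\nu)$, form a basis of $\mc R_\eta$. For fixed $T$ they span an irreducible $\Sym_n$-submodule of type $\nu'$.
\end{cor}

\begin{proof}
The monomial $x_1^{a_1}\cdots x_n^{a_n}$ is the restriction of $\det(X^{a_1}e_1|\cdots|X^{a_n}e_n)$. This function has weight zero and lies in a homomorphic image of $V^{\ot n}\ot\det^{-1}$. So $\mc R_\eta$ is spanned by the images of the zero weight spaces of the isotypic components of $\mb C[\mc N_\eta]$ of the types $L(\nu-\one)$. By Theorem~\ref{thm.orbit}, such a component is the direct sum of the modules generated by the $u_T$, $T\in\Tab_\eta(\nu)$.

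The module generated by $u_T$ is the image under $\Phi_T$ of $L(\nu)\ot\det^{-1}$, where $L(\nu)\subseteq\wedge^{\nu'}V$. The zero weight space of $L(\nu)\ot\det^{-1}$ is the irreducible $\Sym_n$-module of type $\nu'$, with basis $\sum_{\rho\in R_\nu}(e_{T'(\rho b)})_b$, $T'\in\Tab(\nu)$. On diagonal matrices the image of this basis vector is $\pm|C_\nu\cap K|^{-1}f_{T,T'}$. So the stated polynomials span $\mc R_\eta$.

By Theorem~\ref{thm.orbit} and Proposition~\ref{prop.known}(ii), $|\Tab_\eta(\nu)|$ is the dimension of the space of $\prod_l\GL_{\eta_l}$-invariants in $L(\nu-\one)$. This is the Kostka number $K_{\nu'\eta}$. By Young's rule the number of our polynomials is $\sum_\nu K_{\nu'\eta}|\Tab(\nu)|=n!/\prod_l\eta_l!$, so they form a basis.
\end{proof}

\end{document}
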